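# Eichler integrals and harmonic Maass forms: a proof by integrating across the real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Kim and Lim proved that, on any $H$-group, the holomorphic parts of harmonic weak Maass forms with cuspidal shadow are, up to constants, the Eichler integrals built from Knopp's supplementary functions. We give a short, direct proof. A supplementary function and the reflection of its cusp form are one Poincaré series, read in the two half-planes. Integrating that series termwise from $\bar z$ to $z$ gives a modular function, and cutting the path into three pieces identifies its holomorphic and non-holomorphic parts. We also reprove the two period theorems of Choi, Kim and Lim, and remove the extra hypotheses on the group from the second.

## 1. The theorem

Let $\Gamma\subset \mathrm{SL}_2(\mathbb R)$ be an $H$-group, that is, a finitely generated Fuchsian group of the first kind with a cusp at $\infty$. Assume $-I\in\Gamma$. The stabilizer of $\infty$ is $\Gamma_\infty=\pm\langle T\rangle$, where $T=\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ and $\lambda>0$. Fix an integer $k>2$ and a unitary character $\chi$ of $\Gamma$. Write $z=x+iy\in\mathbb H$ and

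$$e(z)=e^{2\pi i z},\qquad \chi(T)=e(\kappa)\ \ (0\le\kappa<1),\qquad n=k-2,\qquad \beta=\frac{n!}{(-4\pi)^{k-1}},$$

$$D=\frac1{2\pi i}\frac{\partial}{\partial z},\qquad \xi F=2iy^{-n}\,\overline{\partial F/\partial\bar z}.$$

For $\alpha=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb R)$ put $(\phi|_w\alpha)(\tau)=(c\tau+d)^{-w}\phi(\alpha\tau)$. For $\gamma\in\Gamma$ put $\phi|_{w,\chi}\gamma=\bar\chi(\gamma)\,\phi|_w\gamma$.

We assume $\chi(-I)=(-1)^k$. Otherwise all the forms involved vanish, and Theorem 1 reduces to the statement about polynomials at the end of its proof.

**Harmonic forms.** Let $S$ be the space of cusp forms of weight $k$ and character $\bar\chi$. The equation $\Delta_{2-k}F=0$ says exactly that $\xi F$ is holomorphic. So the space $H^*=H^*_{2-k,\chi}(\Gamma)$ of [CKL] consists of the smooth functions $F$ on $\mathbb H$ such that

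- $F|_{-n,\chi}\gamma=F$ for all $\gamma\in\Gamma$;
- $F|_{-n}\sigma=O(e^{Cy})$ as $y\to\infty$, for some $C$, whenever $\sigma\infty$ is a cusp;
- $\xi F\in S$.

Its holomorphic members form the space $M^!$ of weakly holomorphic forms of weight $2-k$ and character $\chi$. For $g\in S$ put

$$N_g(z)=(2i)^{1-k}\int_{\bar z}^{-i\infty}\overline{g(\bar\tau)}\,(z-\tau)^n\,d\tau .$$

Differentiating in the lower limit gives $\xi N_g=g$. Hence, for $F\in H^*$, the function

$$F^+=F-N_{\xi F}$$

is holomorphic. It is the usual holomorphic part of $F$. Indeed, the substitution $\tau=z-it$ shows that a term $b\,e(\mu z)$ of $g$ contributes $-\bar b\,(4\pi\mu)^{1-k}\,\Gamma(k-1,4\pi\mu y)\,e(-\mu z)$ to $N_g$, so $N_{\xi F}$ is the incomplete-gamma part of the Fourier expansion of $F$. Let $H^+=\{F^+:F\in H^*\}$.

**Supplementary functions.** For $\mu$ in $\Lambda=\{\mu>0:\lambda\mu+\kappa\in\mathbb Z\}$, define the Poincaré series

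$$p_\mu=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}e(\mu\,\cdot)\big|_{k,\bar\chi}\gamma,\qquad p^*_\mu=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}e(-\mu\,\cdot)\big|_{k,\chi}\gamma .$$

The definition of supplementary functions rests on two textbook facts [L].

**(A)** The sum $\sum_{\Gamma_\infty\backslash\Gamma}(c^2+d^2)^{-k/2}$, taken over bottom rows, converges.

**(B)** The $p_\mu$ lie in the finite-dimensional space $S$ and span it. (By unfolding, a cusp form orthogonal to every $p_\mu$ has no nonzero Fourier coefficient.)

If $g=\sum b_\mu p_\mu$ is a finite sum, then $g^*=\sum\bar b_\mu\,p^*_\mu$ is called a *supplementary function* to $g$. It depends on the representation of $g$. One may allow all representations, or only those in a fixed basis of Poincaré series. Our proof is the same under either convention.

Let $E=E_{2-k,\chi}(\Gamma)$ be the space of holomorphic functions $A$ on $\mathbb H$ such that

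$$A(z+\lambda)=e(\kappa)A(z)\qquad\text{and}\qquad D^{k-1}A=g^*+D^{k-1}G$$

for some supplementary function $g^*$ and some $G\in M^!$. Such an $A$ is automatically an Eichler integral (Remark 3), so this is the space defined in [CKL].

**Theorem 1** ([CKL, Theorem 1.1]). *If $\kappa\ne0$, then $E=H^+$. If $\kappa=0$, then $E=H^++\mathbb C$.*

## 2. Earlier proofs, and what is new

The whole difficulty lies in the following statement.

**Proposition 2.** *For every $\mu\in\Lambda$ there is an $F_\mu\in H^*$ with $\xi F_\mu=p_\mu$ and $D^{k-1}F_\mu^+=\beta\,p_\mu^*$.*

We know of three earlier routes to it.

1. Choi, Kim and Lim [CKL], extending work of Bringmann, Guerzhoy, Kent and Ono [BGKO], quote Knopp's theorem that $g$ and $g^*$ have conjugate periods [K, HK]. That theorem comes from Rademacher's method of rearranging Fourier series with Kloosterman–Bessel coefficients. The vector-valued version in [CL] follows the same route.

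2. One can average a Whittaker function to obtain a Maass–Poincaré series, as Niebur [N] and Fay [F] did. One then computes its Fourier expansion and compares it with those of $p_\mu$ and $p_\mu^*$. See Bringmann–Ono [BO], Bruinier–Ono–Rhoades [BOR] and Rhoades [R].

3. One can instead apply differential operators to the Maass–Poincaré series term by term; see Bringmann–Kane–Rhoades [BKR] and [BFOR, Chapter 6]. This is the shortest earlier proof we know. It needs estimates for the Whittaker seed and formulas for its images under $\xi$ and $D^{k-1}$. It also needs the covariance of both operators on non-holomorphic functions, and a justification for differentiating a non-holomorphic series $k-1$ times.

Routes 2 and 3 are written for congruence groups, but they adapt to $H$-groups.

**What is new** is the proof in §3. Our $F_\mu$ is a multiple of the known Maass–Poincaré series, but we obtain it by integrating $p_\mu^*$ termwise from $\bar z$ to $z$. The trivial bound for an integral gives convergence and growth. A single decomposition of the path then gives smoothness, harmonicity and both identities of Proposition 2.

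The proof computes no Fourier coefficient, uses no special-function identity or raising operator, and differentiates no series. Its only inputs are (A) and (B), which are already needed to state the theorem. The change of variables (1) below is Eichler's. Reading such series in the lower half-plane is an old idea, found in Poincaré's work and in Rademacher's "expansions of zero"; see [ABR] for a recent use.

Section 4 is not needed for Theorem 1. There we prove the other two theorems of [CKL], including their explicit constant, without the circle method. We also show that the last assertion of [CKL, Theorem 1.3], proved there for $\lambda=1$ and $\Gamma$ of finite index in $\mathrm{SL}_2(\mathbb Z)$, holds for every $H$-group.

## 3. Proof of Theorem 1

Let $\alpha=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb R)$, and let $L$ be a path in $\mathbb C$ avoiding $\alpha^{-1}\infty$. Since

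$$\alpha z-\alpha\tau=\frac{z-\tau}{(cz+d)(c\tau+d)},\qquad d(\alpha\tau)=\frac{d\tau}{(c\tau+d)^2},$$

every continuous function $\phi$ on $\alpha L$ satisfies

$$(cz+d)^n\int_{\alpha L}\phi(\tau)(\alpha z-\tau)^n\,d\tau=\int_L(\phi|_k\alpha)(\tau)\,(z-\tau)^n\,d\tau. \tag{1}$$

### Proof of Proposition 2

Put $\phi(\tau)=e(-\mu\tau)$.

**Step 1: one series in two half-planes.** Fix $\sigma\in\mathrm{SL}_2(\mathbb R)$ and $R>0$, and suppose $|\operatorname{Re}\tau|\le R$ and $|\operatorname{Im}\tau|\ge 1/R$. Let $(c,d)$ and $(c',d')$ be the bottom rows of $\gamma\in\Gamma$ and of $\gamma\sigma$. Uniformly in $\gamma$ and $\tau$,

$$|c'\tau+d'|^2\gg c'^2+d'^2\gg c^2+d^2\gg1,$$

where the last bound follows from (A). As $\operatorname{Im}\gamma\sigma\tau=\operatorname{Im}\tau/|c'\tau+d'|^2$, we get

$$|(\phi|_k\gamma\sigma)(\tau)|\ll(c^2+d^2)^{-k/2}\,e^{C|\operatorname{Im}\tau|}. \tag{2}$$

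By (A), the series $P=\sum_{\Gamma_\infty\backslash\Gamma}\phi|_{k,\chi}\gamma$ therefore converges absolutely and locally uniformly on $\mathbb C\setminus\mathbb R$. The matrices are real, so termwise comparison gives

$$P(\tau)=p_\mu^*(\tau)\quad(\operatorname{Im}\tau>0),\qquad P(\tau)=\overline{p_\mu(\bar\tau)}\quad(\operatorname{Im}\tau<0). \tag{3}$$

**Step 2: integrate from $\bar z$ to $z$.** Define

$$\Phi(z)=\int_{\bar z}^{z}\phi(\tau)(z-\tau)^n\,d\tau,\qquad F_\mu=(2i)^{1-k}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Phi|_{-n,\chi}\gamma .$$

Since $\phi$ is entire, any path may be used in $\Phi$. Since $\alpha\bar z=\overline{\alpha z}$, formula (1) gives

$$(\Phi|_{-n}\alpha)(z)=\int_{\bar z}^{z}(\phi|_k\alpha)(\tau)\,(z-\tau)^n\,d\tau \tag{4}$$

along *any* path avoiding $\alpha^{-1}\infty$. In particular, the terms of $F_\mu$ depend only on the coset of $\gamma$.

On the vertical segment from $\bar z$ to $z$ we have $|\phi(\tau)|\le|\phi(z)|$ and $|z-\tau|\le2y$. Hence $|\Phi(z)|\le(2y)^{k-1}|\phi(z)|$. Applying this at $\alpha z$ gives

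$$|(\Phi|_{-n}\alpha)(z)|\le(2y)^{k-1}\,|(\phi|_k\alpha)(z)|.$$

Take $\alpha=\gamma\sigma$ and use (2) and (A). The series $F_\mu$ converges absolutely, so it is invariant under $|_{-n,\chi}$, and it grows at most exponentially at every cusp.

**Step 3: cut the path.** In the term (4) with $\alpha=\gamma$, go straight from $\bar z$ to $-i$, then from $-i$ to $i$ along a fixed path avoiding $\gamma^{-1}\infty$, and then straight from $i$ to $z$. The series $P$ converges uniformly on the two outer segments. Summing over $\gamma$ and using (3), we get

$$(2i)^{k-1}F_\mu(z)=\int_{\bar z}^{-i}\overline{p_\mu(\bar\tau)}\,(z-\tau)^n\,d\tau+Q(z)+\int_i^zp_\mu^*(\tau)\,(z-\tau)^n\,d\tau,$$

where $Q$ is the sum of the middle pieces. This sum converges for each $z\in\mathbb H$, because the other three sums do. Each middle piece is a polynomial in $z$ of degree at most $n$. By interpolation at $n+1$ points, so is $Q$.

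Moving the endpoint $-i$ to $-i\infty$ changes the first integral by another such polynomial. Thus

$$F_\mu(z)=N_{p_\mu}(z)+(2i)^{1-k}\int_i^zp_\mu^*(\tau)(z-\tau)^n\,d\tau+(\text{a polynomial of degree}\le n).$$

The last two terms are holomorphic. So $F_\mu$ is smooth, $\xi F_\mu=p_\mu$, and $F_\mu\in H^*$. Those two terms make up $F_\mu^+$, and therefore

$$D^{k-1}F_\mu^+=(2i)^{1-k}(2\pi i)^{1-k}\,n!\;p_\mu^*=\beta\,p_\mu^*.\qquad\blacksquare$$

### Deduction of Theorem 1

Given a representation $g=\sum b_\mu p_\mu$, put $F_b=\sum\bar b_\mu F_\mu\in H^*$. Then $\xi F_b=g$ and $D^{k-1}F_b^+=\beta g^*$.

Let $F\in H^*$. By (B) we can write $g=\xi F$ as $\sum b_\mu p_\mu$. Then $G=F-F_b$ is holomorphic, so $G\in M^!$, and

$$D^{k-1}F^+=\beta g^*+D^{k-1}G.$$

Here $\beta g^*$ is supplementary to $\beta g$, since $\beta$ is real. Both $F$ and $N_g$ are multiplied by $e(\kappa)$ under $z\mapsto z+\lambda$, so $F^+$ is too. Hence $H^+\subset E$. If $\kappa=0$, then $E$ also contains the constants.

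Conversely, let $A\in E$, with $D^{k-1}A=g^*+D^{k-1}G$ and $g^*=\sum\bar b_\mu p_\mu^*$. Put $F=\beta^{-1}F_b+G\in H^*$. Then $B=A-F^+$ is killed by $D^{k-1}$, so it is a polynomial, and $B(z+\lambda)=e(\kappa)B(z)$. If $B\neq0$, comparing leading coefficients gives $\kappa=0$. Then $B$ is periodic, hence constant. $\blacksquare$

**Remark 3.** The definition in [CKL] also asks that $D^{k-1}A$ be invariant in weight $k$. This is automatic by Bol's identity $D^{k-1}(G|_{-n}\alpha)=(D^{k-1}G)|_k\alpha$ for holomorphic $G$, which itself follows from (1). Indeed, by Taylor's formula $G$ differs from $\frac1{n!}\int_i^zG^{(k-1)}(\tau)(z-\tau)^n\,d\tau$ by a polynomial of degree at most $n$. Apply $|_{-n}\alpha$, which preserves such polynomials, use (1), and differentiate $k-1$ times.

## 4. The period theorems

Write $u[\nu]$ for the coefficient of $e(\nu z)$ in $u$, and put $c_k=-n!/(2\pi i)^{k-1}$. Let $u$ be a weakly holomorphic form of weight $k$ and character $\psi\in\{\chi,\bar\chi\}$, with $u[0]=0$. Define

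$$\mathcal E_u(z)=\sum_{\nu\ne0}u[\nu]\,\nu^{1-k}e(\nu z),\qquad r(u,\gamma;z)=c_k\,(\mathcal E_u-\mathcal E_u|_{-n,\psi}\gamma)(z).$$

For $F\in H^*$ define

$$\mathbb P(F^+,\gamma;z)=\frac{(4\pi)^{k-1}}{n!}\,(F^+-F^+|_{-n,\chi}\gamma)(z).$$

For $g\in S$ and $\gamma\in\Gamma$ with bottom row $(c,d)$, $c\neq 0$, the twisted $L$-values of [CKL] are

$$L(g,\zeta_{c\lambda}^{-d},m+1)=\frac{(2\pi)^{m+1}}{m!}\int_0^\infty g(it-d/c)\,t^m\,dt .$$

Choose $\sigma_0=I,\sigma_1,\dots,\sigma_s\in\mathrm{SL}_2(\mathbb R)$ so that the points $\sigma_j\infty$ represent the cusps. Their stabilizers are $\Gamma_j=\pm\sigma_j\langle\left(\begin{smallmatrix}1&\lambda_j\\0&1\end{smallmatrix}\right)\rangle\sigma_j^{-1}$ with $\lambda_j>0$. For a form $u$ of weight $w$ write $u_j=u|_w\sigma_j$.

When $\kappa=0$ and $h$ is weakly holomorphic of weight $k$ and character $\chi$, define

$$c_h=\frac1\lambda\sum_j\sum_{\nu<0}h_j[\nu]\,K_j(\nu),\qquad K_j(\nu)=\frac1{(k-1)!}\sum_\gamma\bar\chi(\gamma)\Big(\frac{-2\pi i}{c}\Big)^ke\Big(\frac{\nu a}{c}\Big).$$

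Here $\nu$ runs over the Fourier exponents of $h_j$, and $\gamma$ runs over the classes in $\Gamma_j\backslash\Gamma/\Gamma_\infty$ for which $\sigma_j^{-1}\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has $c\ne0$. This is the constant that [CKL] takes from Lehner's circle-method formula; it is written out there for $h$ with a pole only at $\infty$. When $\kappa\ne0$, put $c_h=0$.

**Theorem 4.** *Let $F\in H^*$, $g=\xi F$, $h=D^{k-1}F$, and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$.*

**(a)** *We have $\overline{\mathbb P(F^+,\gamma;\bar z)}=c_k^{-1}\,r(g,\gamma;z)$. If $c\ne0$, then*

$$\overline{\mathbb P(F^+,\gamma;\bar z-d/c)}=\sum_{m=0}^{n}\frac{L(g,\zeta_{c\lambda}^{-d},m+1)}{(n-m)!}\,(2\pi iz)^{n-m}.$$

**(b)** *We have $F^+[0]=c_h$, and*

$$r(g,\gamma;z)=\beta^{-1}\Big\{\overline{r(h,\gamma;\bar z)}+\overline{c_hc_k}\,\big(1-\chi(\gamma)(cz+d)^n\big)\Big\}.$$

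**(c)** *There is an $\hat F\in H^*$ with $\xi\hat F=g$ such that $r(g,\gamma;z)=\beta^{-1}\,\overline{r(D^{k-1}\hat F,\gamma;\bar z)}$ for all $\gamma\in\Gamma$.*

Part (a) is [CKL, Theorem 1.2]. Parts (b) and (c) are [CKL, Theorem 1.3], with no restriction on $\Gamma$ or $\lambda$ in (c). Taking $F=F_b$ in (b) gives Knopp's theorem on the periods of $g$ and $g^*$, so the main input of [CKL] becomes a corollary.

### Proof of (a)

Termwise integration gives $c_k\mathcal E_g(z)=\int_z^{i\infty}g(\tau)(z-\tau)^n\,d\tau$. Since $g$ decays at the cusps, (1) applies to paths ending there, and it gives

$$r(g,\gamma;z)=\int_{\gamma^{-1}\infty}^{i\infty}g(\tau)(z-\tau)^n\,d\tau. \tag{5}$$

In the same way, $(N_g-N_g|_{-n,\chi}\gamma)(z)=(2i)^{1-k}\,\overline{r(g,\gamma;\bar z)}$. Since $F^++N_g$ is invariant,

$$r(g,\gamma;z)=-(-2i)^{k-1}\;\overline{(F^+-F^+|_{-n,\chi}\gamma)(\bar z)}. \tag{6}$$

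The constant $-(-2i)^{k-1}$ equals both $c_k(4\pi)^{k-1}/n!$ and $\bar c_k/\beta$. The first expression gives the first claim.

For the second claim, replace $z$ by $z-d/c$ in (5), put $\tau=it-d/c$, and expand $(z-it)^n$. This gives

$$r(g,\gamma;z-d/c)=-\sum_{m=0}^n\frac{n!}{(n-m)!}\,\frac{L(g,\zeta_{c\lambda}^{-d},m+1)}{(2\pi i)^{m+1}}\,z^{n-m}.$$

Now divide by $c_k$. $\blacksquare$

### Proof of (b)

The function $N_g$ is a polynomial of degree at most $n$ in $z$ with antiholomorphic coefficients. So $h=D^{k-1}F^+$, and $F^+=\mathcal E_h+F^+[0]$. Substituting this in (6) gives the stated formula with $F^+[0]$ in place of $c_h$. If $\kappa\ne0$, both numbers are zero. It remains to prove $F^+[0]=c_h$ when $\kappa=0$.

By (1), $N_g|_{-n}\sigma_j-N_{g_j}$ is a polynomial of degree at most $n$. So $F_j^+:=F_j-N_{g_j}$ is holomorphic, and Remark 3 gives

$$h_j[\nu]=\nu^{k-1}F_j^+[\nu].$$

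By the growth condition, only finitely many negative $\nu$ occur.

Let $u$ be a holomorphic modular form of weight $k$ and character $\bar\chi$. We use the pairing formula of Bruinier and Funke [BF]:

$$\langle u,g\rangle:=\int_{\Gamma\backslash\mathbb H}u\,\bar g\,y^n\,dx\,dy=\sum_j\lambda_j\sum_{\nu\le0}F_j^+[\nu]\,u_j[-\nu]. \tag{7}$$

To prove it, note that $Fu\,dz$ is $\Gamma$-invariant and that $d(Fu\,dz)=-u\bar g\,y^n\,dx\wedge dy$. Truncate every cusp at height $Y$. By Stokes' theorem, the truncated integral equals $\sum_j\int_0^{\lambda_j}(F_ju_j)(x+iY)\,dx$. The parts $F_j^+$ contribute the right side of (7), and the contribution of the $N_{g_j}$ tends to zero as $Y\to\infty$.

Take for $u$ the Eisenstein series $p_0=\sum_{\Gamma_\infty\backslash\Gamma}1|_{k,\bar\chi}\gamma$. It is orthogonal to $S$ by unfolding. Replacing $\gamma$ by $\gamma^{-1}$ gives

$$(p_0)_j(z)=\sum_{\gamma\in\Gamma/\Gamma_\infty}\bar\chi(\gamma)\,(a-cz)^{-k},\qquad \sigma_j^{-1}\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$

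A term with $c=0$ occurs only for $j=0$, and it equals $1$. For $c\ne0$ and $\nu\le0$, closing the contour downwards gives

$$\int_{\operatorname{Im}z=1}(a-cz)^{-k}e(\nu z)\,dz=-\frac{\nu^{k-1}}{(k-1)!}\Big(\frac{-2\pi i}{c}\Big)^ke\Big(\frac{\nu a}{c}\Big).$$

Grouping the terms into $\Gamma_j$-orbits, we obtain

$$(p_0)_j[0]=\delta_{j,0},\qquad \lambda_j\,(p_0)_j[-\nu]=-\nu^{k-1}K_j(\nu)\quad(\nu<0).$$

Thus (7) reads $0=\lambda F^+[0]-\lambda c_h$. $\blacksquare$

### Proof of (c)

If $\kappa\ne0$, take $\hat F=F$. Suppose $\kappa=0$. It suffices to find $G\in M^!$ with $G[0]\ne0$. The holomorphic part of $\hat F=F-(F^+[0]/G[0])\,G$ then has constant term zero, and (b) applies. We find $G$ by a duality argument, in the spirit of Petersson's principal-parts condition (see [R]).

Suppose there is no such $G$. Then the linear functional $U\mapsto\lambda U^+[0]$ on $H^*$ vanishes on $M^!=\ker\xi$, so it is an antilinear function of $\xi U\in S$. Hence there is a $u\in S$ such that, with $v=u+p_0$,

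$$\lambda U^+[0]=\langle u,\xi U\rangle=\langle v,\xi U\rangle\qquad\text{for all }U\in H^*.$$

Take $U=F_\mu$. The classical series $p_\mu^*$ has principal part $e(-\mu z)$ at $\infty$ and no pole at any other cusp [L]. Also $v_j[0]=\delta_{j,0}$. So Proposition 2 and (7) give

$$\lambda F_\mu^+[0]=\lambda F_\mu^+[0]+\lambda\beta\,(-\mu)^{1-k}\,v[\mu].$$

Therefore $v[\mu]=0$ for every $\mu\in\Lambda$, and $v=1$. But $1$ is not a modular form of weight $k$, since $\Gamma$ contains a matrix with $c\ne0$. This contradiction proves (c). $\blacksquare$

## References

[ABR] N. Andersen, K. Bringmann, L. Rolen, *Images of Maass–Poincaré series in the lower half-plane*, arXiv:1612.00051.

[BFOR] K. Bringmann, A. Folsom, K. Ono, L. Rolen, *Harmonic Maass Forms and Mock Modular Forms: Theory and Applications*, AMS Colloquium Publications 64, 2017.

[BGKO] K. Bringmann, P. Guerzhoy, Z. Kent, K. Ono, *Eichler–Shimura theory for mock modular forms*, Math. Ann. 355 (2013), 1085–1121.

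[BKR] K. Bringmann, B. Kane, R. C. Rhoades, *Duality and differential operators for harmonic Maass forms*, Developments in Mathematics 28, Springer, 2013, 85–106.

[BO] K. Bringmann, K. Ono, *Lifting cusp forms to Maass forms with an application to partitions*, Proc. Natl. Acad. Sci. USA 104 (2007), 3725–3731.

[BF] J. H. Bruinier, J. Funke, *On two geometric theta lifts*, Duke Math. J. 125 (2004), 45–90.

[BOR] J. H. Bruinier, K. Ono, R. C. Rhoades, *Differential operators for harmonic weak Maass forms and the vanishing of Hecke eigenvalues*, Math. Ann. 342 (2008), 673–693.

[CKL] D. Choi, B. Kim, S. Lim, *Eichler integrals and harmonic weak Maass forms*, arXiv:1210.3783.

[CL] D. Choi, S. Lim, *Structures for pairs of mock modular forms with the Zagier duality*, arXiv:1212.0370.

[F] J. D. Fay, *Fourier coefficients of the resolvent for a Fuchsian group*, J. Reine Angew. Math. 293/294 (1977), 143–203.

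[HK] S. Y. Husseini, M. I. Knopp, *Eichler cohomology and automorphic forms*, Illinois J. Math. 15 (1971), 565–577.

[K] M. I. Knopp, *Construction of automorphic forms on $H$-groups and supplementary Fourier series*, Trans. Amer. Math. Soc. 103 (1962), 168–188.

[L] J. Lehner, *Discontinuous Groups and Automorphic Functions*, Mathematical Surveys 8, AMS, 1964.

[N] D. Niebur, *A class of nonanalytic automorphic functions*, Nagoya Math. J. 52 (1973), 133–145.

[R] R. C. Rhoades, *Linear relations among Poincaré series via harmonic weak Maass forms*, arXiv:0810.2112.
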